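\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hc{\mathcal{C}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\AK}{AK}

\begin{document}

\title{\bf\Large Optimal anticodes in the root lattices $A_n$\\ and intersecting families of multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An anticode is a set of points whose pairwise distances do not exceed a given number. The largest anticodes in Johnson graphs are described by the complete intersection theorem of Ahlswede and Khachatrian. For multisets, the Johnson graph is replaced by a simplex in a root lattice of type $A$. Kova\v{c}evi\'c recently found the maximum size of an anticode in $A_3$ and conjectured a formula for all dimensions. We prove this conjecture for every dimension and every diameter, and we determine all extremal anticodes. We also obtain the maximum size of a $t$-intersecting family of $k$-multisets on $n$ points for all $n\geq k+1$, which F\"uredi, Gerbner and Vizer had done for $n\geq 2k-t$. The formula can fail at $n=k$. The proofs use the generating set method on a direct product of chains.
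\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,2,\ldots\}$, and let $\binom{[N]}{k}$ be the family of $k$-subsets of $[N]$. A family of sets is {\it $t$-intersecting} if any two of its members share at least $t$ elements. Let $\AK(N,k,t)$ be the largest size of a $t$-intersecting subfamily of $\binom{[N]}{k}$, and put
\[
\ha_r(N,k,t)=\left\{A\in\binom{[N]}{k}\colon |A\cap[t+2r]|\geq t+r\right\}.
\]
The study of $\AK(N,k,t)$ was begun by Erd\H{o}s, Ko and Rado \cite{EKR} and completed by Ahlswede and Khachatrian. We need their theorem only for $N\geq 2k$.

\begin{thm}[\cite{AK}]\label{thm-ak}
Let $1\leq t\leq k$ and $N\geq 2k$. Let $r\geq0$ be the least integer with $N\geq (k-t+1)\left(2+\frac{t-1}{r+1}\right)$. Then $\AK(N,k,t)=|\ha_r(N,k,t)|$.
\end{thm}

This is an isodiametric theorem, since it gives the largest set of diameter $k-t$ in the Johnson graph. Theorems of this kind are also known for the cube \cite{Kl}, for Hamming spaces \cite{AK98} and for grids \cite{BL}. We consider the corresponding question for multisets.

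For $a,b\in\Z^n$, let $a\wedge b$ and $a\vee b$ be the coordinatewise minimum and maximum, and let $a^+=a\vee 0$. Put $\wt(a)=\sum_i a_i$ and $\|a\|=\sum_i|a_i|$. The unit vectors are $e_1,\ldots,e_n$. Define
\[
\Lambda(n,k)=\{a\in\Z^n\colon \wt(a)=k\}\quad\mbox{and}\quad \Omega(n,k)=\Lambda(n,k)\cap\N^n.
\]
Thus $\Lambda(n,0)$ is the root lattice $A_{n-1}$, each $\Lambda(n,k)$ is a translate of it, and $\Omega(n,k)$ is the set of $k$-multisets on $[n]$. The distance between $a,b\in\Lambda(n,k)$ is
\[
d(a,b)=\tfrac12\|a-b\|=\wt((a-b)^+)=k-\wt(a\wedge b)=\wt(a\vee b)-k.
\]
A {\it $D$-anticode} is a set in which all distances are at most $D$. A family $\hf\subset\Omega(n,k)$ is {\it $t$-intersecting} if $\wt(a\wedge b)\geq t$ for all $a,b\in\hf$, that is, if it is a $(k-t)$-anticode. Let $M(n,k,t)$ be the largest size of such a family.

Meagher and Purdy \cite{MP} determined $M(n,k,1)$. For general $t$, F\"uredi, Gerbner and Vizer proved the following.

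\begin{thm}[\cite{FGV}]\label{thm-fgv}
If $1\leq t\leq k$ and $n\geq 2k-t$, then $M(n,k,t)=\AK(n+k-1,k,t)$.
\end{thm}

Their theorem leaves the following problem open.

\begin{problem}\label{prob}
Determine $M(n,k,t)$ for $n<2k-t$.
\end{problem}

When $n$ and $k-t$ are fixed and $k$ is large, Problem \ref{prob} becomes the isodiametric problem in the whole lattice. Let us describe the natural construction there. For $v\in\Z^n$ let
\[
B(v,D)=\{a\in\Z^n\colon\|a-v\|\leq D\}.
\]
By the triangle inequality $\Lambda(n,k)\cap B(v,D)$ is a $D$-anticode. We call it a {\it central section} if $D$ is even and $\wt(v)=k$, or if $D$ is odd and $\wt(v)=k\pm1$. For given $n$ and $D$, any two central sections differ by a translation and possibly a change of sign.

Let $P=\lceil D/2\rceil$ and $Q=\lfloor D/2\rfloor$. Deleting the last coordinate maps the central section $\Lambda(n,P-Q)\cap B(0,D)$ bijectively onto the set of $x\in\Z^{n-1}$ with $\wt(x^+)\leq P$ and $\wt((-x)^+)\leq Q$. Counting by the number of positive coordinates, we see that a central section has size
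\[
S(n,D)=\sum_{j=0}^{n-1}\binom{n-1}{j}\binom{\lceil D/2\rceil}{j}\binom{\lfloor D/2\rfloor+n-1-j}{n-1-j}.
\]
In his work on diameter-perfect codes, Kova\v{c}evi\'c \cite{Ko} proved that this size is optimal in $A_3$. He made the following conjecture, and showed that it is equivalent to an intersection statement for multisets of large size.

\begin{conj}[{\cite[Conjecture 7.1]{Ko}}]\label{conj}
For all $n$ and $D$, the largest $D$-anticode in $A_{n-1}$ has size $S(n,D)$.
\end{conj}

Our main result confirms Conjecture \ref{conj} and identifies the extremal sets.

\begin{thm}\label{thm-1}
Let $n\geq2$ and $D\geq0$. If $\hf\subset A_{n-1}$ is a $D$-anticode, then
\[
|\hf|\leq S(n,D).
\]
Equality holds exactly when $\hf$ is a central section.
\end{thm}

The method also applies to Problem \ref{prob} when the boundary of the simplex matters. For $\ell\in\Z$, let $c^\ell$ be the unique non-increasing vector in $\Lambda(n,\ell)$ whose coordinates differ by at most $1$. For $r\geq 0$ define the $t$-intersecting family
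\[
\hf_r(n,k,t)=\{a\in\Omega(n,k)\colon \wt(a\wedge c^{t+2r})\geq t+r\}=\Omega(n,k)\cap B(c^{t+2r},k-t).
\]

\begin{thm}\label{thm-2}
Let $n\geq2$, $1\leq t<k$ and $D=k-t$.
\begin{itemize}
\item[{\rm(i)}] If $n\geq k+1$, then $M(n,k,t)=\AK(n+k-1,k,t)=\max_r|\hf_r(n,k,t)|$.
\item[{\rm(ii)}] If $k\geq n\geq 5D^{1+1/q}$, where $q=\lfloor k/n\rfloor$, then $M(n,k,t)=|\hf_r(n,k,t)|$ for $r=\lfloor D/2\rfloor$ or $r=\lceil D/2\rceil$.
\item[{\rm(iii)}] If $t\geq (n-2)\lfloor D/2\rfloor$, then $M(n,k,t)=S(n,D)=|\hf_{\lfloor D/2\rfloor}(n,k,t)|$.
\end{itemize}
\end{thm}

Part (i) extends Theorem \ref{thm-fgv}. Its hypothesis cannot be weakened to $n\geq k$, because (iii) gives $M(k,k,k-1)=k$ while $\AK(2k-1,k,k-1)\geq k+1$. For each value of $k-t$, Theorem \ref{thm-2} covers all but finitely many pairs $(n,k)$. We do not solve Problem \ref{prob} in the remaining cases, where the families $\hf_r(n,k,t)$ are not always optimal; see the remark at the end of the paper.

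{\bf Brief proof outline.}
We use the generating set method of Ahlswede and Khachatrian \cite{AK}. Our starting point is its direct product version, due to Wang, Wu and Zhang \cite{WWZ}, in which generators are exchanged at the last relevant element of one factor and the other factors supply weights. Here the factors are $n$ chains. We first shift a maximum anticode by reflections, and take the least $\ell$ such that truncation at $c^\ell$ keeps it $t$-intersecting. Then we exchange the generators that need the last unit of $c^\ell$.

In a product of chains the usual exchange, which removes this unit from a generator, gains too little. The new step is to replace a generator by many generators at once, by splitting one of its coordinates between two chains in all possible ways. Averaging over $n-1$ such exchanges gives $\ell\leq k+1$. The same bound for the negated family then forces the anticode to be a section of a ball. The averaging and the use of a dual family are both modelled on \cite{AK}.

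Section 2 sets up shifting and generating sets and proves the exchange lemma. Section 3 describes the shifted maximum anticodes. Theorems \ref{thm-1} and \ref{thm-2} are deduced in Section 4.

\section{Shifting and generating sets for integer vectors}

In this section $n\geq2$, $D\geq0$, and $X$ is one of the three spaces
\[
\Lambda(n,k),\qquad \Omega(n,k)\ \mbox{ with }k>D,\qquad \Omega^-(n,k):=\{a\in\Lambda(n,k)\colon a\leq0\}\ \mbox{ with }k<0.
\]
The third space is needed only for Theorem \ref{thm-2} (ii). An {\it anticode} means a $D$-anticode in $X$. It is {\it maximum} if it has the largest possible size. We put $t=k-D$, which may be negative.

Our shifts are two-point symmetrizations. They play the role of the balancing operation of \cite{FGV}. For distinct $i,j\in[n]$ and $h\in\Z$, let $\sigma=\sigma_{i,j}^h$ replace the coordinates $(a_i,a_j)$ of a vector by $(a_j+h,a_i-h)$. This is the reflection in the hyperplane $x_i-x_j=h$, and it preserves weights and $\ell_1$-distances. Let
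\[
\Phi(a)=\sum_{l=1}^n\left(a_l+\frac ln\right)^2
\]
be the squared Euclidean distance from $o=-(\frac1n,\frac2n,\ldots,\frac nn)$. The point $o$ lies on none of the hyperplanes. Hence $\Phi(\sigma a)<\Phi(a)$ if and only if the hyperplane of $\sigma$ strictly separates $a$ from $o$. For a finite $\hf\subset X$ define $S_\sigma(\hf)=\{S_\sigma(a)\colon a\in\hf\}$, where
\[
S_\sigma(a)=\begin{cases}\sigma a,&\mbox{if }\Phi(\sigma a)<\Phi(a)\mbox{ and }\sigma a\notin\hf,\\ a,&\mbox{otherwise.}\end{cases}
\]
We say that $\hf$ is {\it shifted} if $S_\sigma(\hf)=\hf$ for every $\sigma$.

The images of $a$ under these reflections are exactly the vectors $a-ue_i+ue_j$ with $i\neq j$ and $u\geq0$. For $u\geq1$,
\begin{align}\label{eq-move}
\Phi(a-ue_i+ue_j)<\Phi(a)\quad\Longleftrightarrow\quad a_i-u+\frac in>a_j+\frac jn .
\end{align}
In this case both new coordinates lie between $a_j$ and $a_i$. Therefore $S_\sigma(\hf)\subset X$.

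\begin{lem}\label{lem-shift}
If $\hf$ is an anticode, then $S_\sigma(\hf)$ is an anticode of the same size. Every anticode can be turned into a shifted one by finitely many operations $S_\sigma$.
\end{lem}

\begin{proof}
The size is clearly preserved. Let $H$ be the closed side of the hyperplane of $\sigma$ that contains $o$. For real numbers $x\geq y$ and $x'\geq y'$ we have $|x-x'|+|y-y'|\leq|x-y'|+|y-x'|$. It follows that $d(a,b)\leq d(\sigma a,b)$ for all $a,b\in H\cap\Lambda(n,k)$.

It is enough to consider $a,b\in\hf$ such that $a$ is moved and $b$ is not. If $b\in H$, then $d(\sigma a,b)\leq d(a,b)\leq D$, since $\sigma a\in H$. If $b\notin H$, then $\sigma b\in\hf$ and $d(\sigma a,b)=d(a,\sigma b)\leq D$. Finally, each operation that changes $\hf$ decreases the non-negative integer $n^2\sum_{a\in\hf}\Phi(a)$.
\end{proof}

For $\ell\in\Z$, let $p(\ell)$ be the element of $[n]$ congruent to $\ell$ modulo $n$. With $c=c^\ell$ and $p=p(\ell)$ we have $c=c^{\ell-1}+e_p$. Moreover $c_p\geq c_j$ and $c_p+\frac pn>c_j+\frac jn$ for all $j\neq p$. So \eqref{eq-move} yields the following rule.

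\begin{lem}\label{lem-rule}
Let $\hf$ be shifted, $c=c^\ell$, $p=p(\ell)$, $j\neq p$ and $h\in\Z$. Suppose that $a\in\hf$ satisfies $a_j\leq c_j-h$ and $a_p\geq c_p-h$. Then lowering $a_p$ to $c_p-h$ and raising $a_j$ by the same amount gives a member of $\hf$.
\end{lem}

We turn to generating sets. Let $\hf$ be a non-empty anticode. Its {\it extent} $\ell(\hf)$ is the least integer $\ell$ such that
\begin{align}\label{eq-extent}
\wt(a\wedge b\wedge c^\ell)\geq t\quad\mbox{for all }a,b\in\hf.
\end{align}
Condition \eqref{eq-extent} holds for large $\ell$, is preserved when $\ell$ increases, and forces $\ell\geq t$. So the extent is well defined. Throughout the rest of this section put
\[
\ell=\ell(\hf),\quad c=c^\ell,\quad p=p(\ell),\quad m=\ell-k,\quad s=\ell-t=D+m.
\]
Note that $c\geq0$ if $X=\Omega(n,k)$, and $c\leq0$ if $X=\Omega^-(n,k)$.

We record the truncation $a\wedge c$ by its complement $(c-a)^+=c-a\wedge c$. The {\it generating set} of $\hf$ is
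\[
\hg=\{(c-a)^+\colon a\in\hf\}.
\]
For $\hh\subset\N^n$ let $\langle\hh\rangle=\{a\in X\colon (c-a)^+\in\hh\}$. Call $y,z\in\N^n$ {\it compatible} if $\wt(y\vee z)\leq s$. Since
\[
\wt(a\wedge b\wedge c)=\ell-\wt\big((c-a)^+\vee(c-b)^+\big),
\]
any two members of $\hg$, equal or not, are compatible. Conversely, $\langle\hh\rangle$ is an anticode whenever $\hh$ has this property. In particular $\hf=\langle\hg\rangle$ if $\hf$ is maximum.

A pair $y,z\in\hg$ is {\it critical} if $y_p=z_p=0$ and $\wt(y\vee z)=s$. Let $\hc$ be the set of vectors that belong to a critical pair. As \eqref{eq-extent} fails for $\ell-1$, the set $\hc$ is non-empty.

Next we count the vectors generated by a single $y$. For $J\subset[n]$, let $W(J,\varepsilon)$ be the number of $x\in\N^n$ with $\supp x\subset J$ and $\wt(x)=\varepsilon$. When $X=\Omega^-(n,k)$, we count only those with $x\leq-c$. Let $y\in\N^n$, with $y\leq c$ if $X=\Omega(n,k)$. Writing $a=c-y+x$, we get
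\begin{align}\label{eq-count}
|\langle\{y\}\rangle|=W([n]\setminus\supp y,\ \wt(y)-m).
\end{align}
In particular $\wt(y)\geq m$ for every $y\in\hg$. For $y\in\hc$ define
\begin{gather*}
J(y)=\{i\in[n]\setminus\{p\}\colon y_i=0\},\qquad \varepsilon(y)=\wt(y)-m,\\
w(y)=W(J(y)\cup\{p\},\varepsilon(y)),\qquad w^+(y)=W(J(y),\varepsilon(y)+1).
\end{gather*}
Thus $w(y)=|\langle\{y\}\rangle|>0$. A {\it split} of $y\in\hc$ is a vector
\[
\hat y=y-ue_j+(u+1)e_p,\qquad\mbox{where } j\in\supp y\mbox{ and }0\leq u<y_j.
\]
Its support is $\supp y\cup\{p\}$. If $X=\Omega(n,k)$, then $\hat y\leq c$, because $u+1\leq y_j\leq c_j\leq c_p$. Hence \eqref{eq-count} gives $|\langle\{\hat y\}\rangle|=w^+(y)$ for every split of $y$.

Here is a small example. Let $D=2$ and let $\hf$ be the triangle of the six vectors $a\in\Omega(3,4)$ with $a\leq(2,2,2)$.
\begin{itemize}
\item We have $\ell=6$, $c=(2,2,2)$, $p=3$ and $\hg=\Omega(3,2)$.
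\item We have $\hc=\{(2,0,0),(0,2,0)\}$, and the splits of $(2,0,0)$ are $(2,0,1)$ and $(1,0,2)$.
\item Exchanging $(0,2,0)$ for these two splits removes $(2,0,2)$ from $\hf$ and adds $(0,3,1)$ and $(1,3,0)$. The result is the hexagon of seven points centred at $(1,2,1)$.
\end{itemize}

\begin{lem}\label{lem-gen}
Let $\hf$ be a shifted maximum anticode.
\begin{itemize}
\item[{\rm(i)}] The two vectors of a critical pair have disjoint supports.
\item[{\rm(ii)}] No split of a member of $\hc$ belongs to $\hg$.
\item[{\rm(iii)}] If $y\in\hc$, $w^+(y)>0$, $j\neq p$ and $0\leq u\leq y_j$, then $y-ue_j+ue_p\in\hg$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), suppose that $y,z$ is a critical pair with $0<y_j\leq z_j$. Take $a\in\hf$ with $(c-a)^+=y$. Lemma \ref{lem-rule} with $h=1$ gives a member of $\hf$ whose generator $y'$ has $y'_p=1$ and $y'_j\leq y_j$, and agrees with $y$ elsewhere. Then $\wt(y'\vee z)=s+1$, a contradiction.

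For (ii), let $y,z$ be a critical pair and let $\hat y$ be a split of $y$. By (i), the supports of $\hat y$ and $z$ are disjoint. So $\wt(\hat y\vee z)=\wt(y)+1+\wt(z)=s+1$, and $\hat y\notin\hg$.

For (iii), take a vector counted by $w^+(y)$ and remove one unit from it to get $x$. Then $a=c-y+x$ lies in $\langle\hg\rangle=\hf$ and has $a_p=c_p$. By Lemma \ref{lem-rule} with $h=u$ we have $a-ue_p+ue_j\in\hf$. The generator of this vector is $y-ue_j+ue_p$.
\end{proof}

The following exchange lemma is our main tool.

\begin{lem}\label{lem-exchange}
If $\hf$ is a shifted maximum anticode, then some $y\in\hc$ satisfies
\begin{align}\label{eq-exchange}
\wt(y)\,w^+(y)\leq|J(y)|\,w(y).
\end{align}
\end{lem}

\begin{proof}
Suppose that \eqref{eq-exchange} fails for every $y\in\hc$. Then $w^+(y)>0$ for every $y\in\hc$. Let $\hat\hc$ be the set of all splits of members of $\hc$. For $i\neq p$ define
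\[
\hg_i=\hg\setminus\{y\in\hc\colon y_i=0\},\qquad \hat\hc_i=\{\hat y\in\hat\hc\colon\hat y_i>0\},\qquad \hh_i=\hg_i\cup\hat\hc_i.
\]

We first show that any two members of $\hh_i$ are compatible. Let $\hat y=y-ue_j+(u+1)e_p\in\hat\hc_i$ be a split of $y\in\hc$, so that $y_i>0$. For $0\leq h\leq y_j$ put $y^h=y-he_j+he_p$. These vectors lie in $\hg$ by Lemma \ref{lem-gen} (iii). In fact they lie in $\hg_i$, since $y^0_i>0$ and since $y^h\notin\hc$ for $h>0$.

Suppose that a vector $z\in\N^n$ is compatible with $y^0$, $y^u$ and $y^{u+1}$, but not with $\hat y$. From $\hat y=y^u+e_p=y^{u+1}+e_j$ we get $z_p<\hat y_p$ and $z_j<\hat y_j$. Hence the coordinates $j$ and $p$ contribute $y_j+1$ to $\wt(\hat y\vee z)$, and they contribute $y_j+z_p$ to $\wt(y\vee z)$. Thus
\[
s+1\leq\wt(\hat y\vee z)=\wt(y\vee z)+1-z_p\leq s+1-z_p,
\]
and therefore
\begin{align}\label{eq-obstacle}
z_p=0\quad\mbox{and}\quad\wt(y\vee z)=s.
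\end{align}

Every $z\in\hg_i$ is compatible with all the $y^h$. If it satisfied \eqref{eq-obstacle}, then $y,z$ would be a critical pair. Lemma \ref{lem-gen} (i) would give $z_i=0$, contrary to $z\in\hg_i$. So every member of $\hat\hc_i$ is compatible with every member of $\hg_i$.

Now let $z\in\hat\hc_i$. By what we have just proved, $z$ is compatible with all the $y^h$. Also \eqref{eq-obstacle} fails because $z_p>0$. So $z$ is compatible with $\hat y$. We conclude that $\langle\hh_i\rangle$ is an anticode.

By Lemma \ref{lem-gen} (ii), the sets $\hat\hc$ and $\hg$ are disjoint. Hence
\[
\sum_{i\neq p}\big(|\langle\hh_i\rangle|-|\hf|\big)=\sum_{\hat y\in\hat\hc}\big(|\supp\hat y|-1\big)\,|\langle\{\hat y\}\rangle|-\sum_{y\in\hc}|J(y)|\,w(y).
\]
For each $y\in\hc$ there are exactly $\wt(y)$ choices of $(j,u)$ in the definition of a split. On the other hand, $\hat y$ and $j$ determine $u$ and $y$. So each $\hat y\in\hat\hc$ comes from at most $|\supp\hat y|-1$ triples $(y,j,u)$. It follows that
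\[
\sum_{i\neq p}\big(|\langle\hh_i\rangle|-|\hf|\big)\geq\sum_{y\in\hc}\big(\wt(y)\,w^+(y)-|J(y)|\,w(y)\big)>0.
\]
Some $\langle\hh_i\rangle$ is therefore larger than $\hf$, a contradiction.
\end{proof}

\section{Structures of shifted maximum anticodes}

The aim of this section is the following description.

\begin{lem}\label{lem-structure}
Suppose that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $X=\Lambda(n,k)$ and $n\geq4$;
\item[{\rm(b)}] $X=\Omega(n,k)$, $D\geq1$ and $k\geq n\geq5D^{1+1/q}$, where $q=\lfloor k/n\rfloor$.
\end{itemize}
Then every shifted maximum anticode in $X$ equals $X\cap B(c^\ell,D)$ for some $\ell\in\{k-1,k,k+1\}$ with $\ell\equiv k+D\pmod 2$.
\end{lem}

We bound the extent in the first subsection. In the second we apply the bounds to a family and to its negative.

\subsection{Bounds on the extent}

The first bound needs no relation between $n$ and the other parameters.

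\begin{lem}\label{lem-upper}
Let $n\geq2$, and let $X=\Lambda(n,k)$, or $X=\Omega(n,k)$ with $k>D$. Every shifted maximum anticode $\hf\subset X$ has $\ell(\hf)\leq k+1$.
\end{lem}

\begin{proof}
Suppose that $m=\ell(\hf)-k\geq2$. Let $y,z$ be any critical pair, and write $g=|J(y)|$ and $\varepsilon=\varepsilon(y)$. We have $\wt(z)\geq m>0$, and $\supp z\subset J(y)$ by Lemma \ref{lem-gen} (i). So $g\geq1$. Now
\[
w(y)=\binom{\varepsilon+g}{g}\quad\mbox{and}\quad w^+(y)=\binom{\varepsilon+g}{g-1}=\frac{g}{\varepsilon+1}\,w(y).
\]
Consequently
\[
\wt(y)\,w^+(y)=\frac{\varepsilon+m}{\varepsilon+1}\,g\,w(y)>g\,w(y).
\]
This holds for every $y\in\hc$, which contradicts Lemma \ref{lem-exchange}.
\end{proof}

The second bound is not used in the proof of Theorem \ref{thm-1}.

\begin{lem}\label{lem-lower}
Let $D\geq1$ and $k\geq n\geq5D^{1+1/q}$, where $q=\lfloor k/n\rfloor$. Every shifted maximum anticode $\hf\subset\Omega^-(n,-k)$ has $\ell(\hf)\leq-k+1$.
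\end{lem}

\begin{proof}
We use the notation of Section 2 with $-k$ in place of $k$. Suppose that $m=\ell(\hf)+k\geq2$. Let $y,z$ be any critical pair, and write $J=J(y)$, $g=|J|$ and $\varepsilon=\varepsilon(y)$. Since $\wt(y)+\wt(z)=D+m$ and $\wt(z)\geq m$, we have
\[
\varepsilon+m=\wt(y)\leq D.
\]
In particular $D\geq2$. Put $\lambda=D/(n-2D)$. Then $\lambda<1/(3D^{1/q})$, and so $(2q+1)\lambda^q<1/D$. The vector $-c$ has weight $k-m\geq qn-m$, and its coordinates differ by at most $1$. Thus all of them are at least $q-1$, and at most $m$ of them equal $q-1$.

Let $x$ be a uniformly random vector among those counted by $w(y)$. We claim that
\begin{align}\label{eq-spread}
\Pr(x\geq\xi+e_j)\leq\lambda\Pr(x\geq\xi)\quad\mbox{for all }\xi\in\N^n,\ j\in[n].
\end{align}
Indeed, given $x\geq\xi+e_j$, move one unit from coordinate $j$ to a coordinate $l\in J\cup\{p\}$ with $x_l=0<-c_l$. There are at least $n-\wt(y)-\varepsilon-m\geq n-2D$ choices of $l$. The new vector is counted by $w(y)$ and is at least $\xi$. It arises in at most $\varepsilon\leq D$ ways, as $l$ lies in its support. This proves \eqref{eq-spread}. By iteration $\Pr(x\geq\xi)\leq\lambda^{\wt(\xi)}$, and hence
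\[
\Pr(x_j+x_p\geq h)\leq(h+1)\lambda^h\quad\mbox{for } j\in J,\ h\geq0.
\]

If $j\in J$ and $x_j+x_p<-c_j$, then $x-x_pe_p+(x_p+1)e_j$ is counted by $w^+(y)$. Each vector counted by $w^+(y)$ arises from at most $\varepsilon+1$ pairs $(x,j)$. Also $g\geq n-1-D\geq n-2D$, which gives $m\leq D\leq g\lambda$. Therefore
\begin{align*}
\frac{(\varepsilon+1)w^+(y)}{w(y)}&\geq g-g(q+1)\lambda^q-mq\lambda^{q-1}\\
&\geq g\big(1-(2q+1)\lambda^q\big)>g\left(1-\frac1D\right).
\end{align*}
Finally $\wt(y)(1-1/D)\geq\wt(y)-1\geq\varepsilon+1$. So $\wt(y)\,w^+(y)>g\,w(y)$ for every $y\in\hc$, contrary to Lemma \ref{lem-exchange}.
\end{proof}

\subsection{Proof of Lemma \ref{lem-structure}}

Let $\hf$ be a shifted maximum anticode in $X$. For $a\in\Z^n$ put $a^*=(-a_n,\ldots,-a_1)$. The difference $\Phi(a^*)-\Phi(a)$ depends only on $\wt(a)$. Hence $\hf^*=\{a^*\colon a\in\hf\}$ is a shifted maximum anticode in $\Lambda(n,-k)$ in case (a), and in $\Omega^-(n,-k)$ in case (b). By Lemmas \ref{lem-upper} and \ref{lem-lower}, we have $\ell(\hf)\leq k+1$ and $\ell(\hf^*)\leq-k+1$. Since $(c^{-k+1})^*=c^{k-1}$, this says that
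\[
\wt(a\wedge b\wedge c^{k+1})\geq k-D\quad\mbox{and}\quad\wt(a\vee b\vee c^{k-1})\leq k+D
\]
for all $a,b\in\hf$. As $\hf$ is maximum, we obtain two rules for $a\in\hf$ and $a'\in X$:
\begin{itemize}
\item[(R1)] if $a'\wedge c^{k+1}=a\wedge c^{k+1}$, then $a'\in\hf$;
\item[(R2)] if $a'\vee c^{k-1}=a\vee c^{k-1}$, then $a'\in\hf$.
\end{itemize}

We have $c^{k+1}=c^{k-1}+e_{p(k)}+e_{p(k+1)}$. Call the coordinates $p(k)$ and $p(k+1)$ {\it special}, and the other $n-2$ coordinates {\it ordinary}. Let $V$ be the set of the four integer vectors $v$ with $c^{k-1}\leq v\leq c^{k+1}$. Each $a\in X$ can be written as
\[
a=v(a)+(a-c^{k+1})^+-(c^{k-1}-a)^+,\quad\mbox{where }v(a)=(a\vee c^{k-1})\wedge c^{k+1}\in V.
\]
We call $(a-c^{k+1})^+$ the {\it excess} of $a$, and $(c^{k-1}-a)^+$ its {\it deficit}. Put $\rho(a)=\|a-v(a)\|$. Then
\begin{align}\label{eq-gate}
\|a-v\|=\rho(a)+\|v(a)-v\|\quad\mbox{for all }v\in V.
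\end{align}
Rule (R1) lets us redistribute the excess among the coordinates $i$ with $a_i\geq c^{k+1}_i$. Rule (R2) lets us redistribute the deficit among those with $a_i\leq c^{k-1}_i$, as long as we stay in $X$. Neither changes $v(a)$ or $\rho(a)$.

\begin{claim}\label{claim-far}
For all $a,b\in\hf$,
\begin{align}\label{eq-far}
\rho(a)+\rho(b)+\|v(a)-v(b)\|\leq2D.
\end{align}
Moreover, (R1) and (R2) can turn any $b\in\hf$ into a vector that agrees with $v(b)$ in the special coordinates.
\end{claim}

\begin{proof}
We treat the two spaces separately.

{\bf Case 1.} $X=\Lambda(n,k)$ and $n\geq4$.

Let $i,j$ be distinct ordinary coordinates and let $p$ be a special one. If $a_p\geq c^{k+1}_p$, move all the excess of $a$ to $p$, then all the deficit to $j$, and then all the excess to $i$. Otherwise $a_p\leq c^{k-1}_p$, and we move the deficit to $p$, then the excess to $i$, and then the deficit to $j$. Either way, $\hf$ contains a vector $v(a)+\alpha e_i-\beta e_j$ with $\alpha,\beta\geq0$ and $\alpha+\beta=\rho(a)$. Do the same for $b$, with $i$ and $j$ interchanged. The $\ell_1$-distance between the two resulting members of $\hf$ is the left side of \eqref{eq-far}.

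{\bf Case 2.} $X=\Omega(n,k)$ and (b) holds.

There are at least $5D-2\geq 2D+1$ ordinary coordinates. In each of them $c^{k-1}$ agrees with $c^k$ and so is positive, since $k\geq n$. The excess of $a$ has weight $k-\wt(a\wedge c^{k+1})\leq D$, and its deficit has weight $\wt(a\vee c^{k-1})-k\leq D$. The same holds for $b$.

Choose an ordinary coordinate $i$ in which $a$ has no excess and $b$ has no deficit, and move all the excess of $b$ to $i$. There are at least $D$ further ordinary coordinates in which $a$ has no deficit. Move the deficit of $b$ to these, at most one unit to each. This gives $b'\in\hf$. In the special coordinates $b'$ agrees with $v(b)$. In no ordinary coordinate are $a-c^k$ and $b'-c^k$ both positive or both negative. Hence $\|a-b'\|$ is the left side of \eqref{eq-far}.
\end{proof}

Taking $a=b$ in \eqref{eq-far}, we see that $\rho(a)\leq D$ for all $a\in\hf$.

Suppose first that $\rho(b)=D$ for some $b\in\hf$. By Claim \ref{claim-far} we may assume that $b$ agrees with $v(b)$ in the special coordinates. If $v(b)=c^{k+1}-e_{p(k)}$, apply Lemma \ref{lem-rule} with $\ell=k+1$ and $h=1$. It shows that $b'=b-e_{p(k+1)}+e_{p(k)}$ is in $\hf$, and we have $v(b')=c^k$ and $\rho(b')=D$. So we may assume that $v(b)=c^\ell$ with $\ell\in\{k-1,k,k+1\}$. Here $\ell\equiv k+D\pmod2$, because $\|b-c^\ell\|=D$. By \eqref{eq-gate} and \eqref{eq-far}, every $a\in\hf$ satisfies $\|a-c^\ell\|\leq D$.

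Suppose next that $\rho(a)\leq D-1$ for all $a\in\hf$. Choose $\ell\in\{k-1,k\}$ with $\ell\equiv k+D\pmod2$. By \eqref{eq-gate}, every $a\in\hf$ satisfies $\|a-c^\ell\|\leq D+1$. Since $\|a-c^\ell\|\equiv D\pmod2$, we again get $\|a-c^\ell\|\leq D$.

In both situations $\hf$ is contained in the anticode $X\cap B(c^\ell,D)$. As $\hf$ is maximum, the two are equal. This proves Lemma \ref{lem-structure}.\qed

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}

For a central section $\Lambda(n,k)\cap B(v,D)$, define $P$ and $Q$ by $P+Q=D$ and $P-Q=k-\wt(v)$. Then $\{P,Q\}=\{\lfloor D/2\rfloor,\lceil D/2\rceil\}$, and for $a\in\Lambda(n,k)$,
\begin{align}\label{eq-pq}
a\in B(v,D)\ \Longleftrightarrow\ \wt((a-v)^+)\leq P\ \Longleftrightarrow\ \wt((v-a)^+)\leq Q.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-1}]
We first dispose of $n\in\{2,3\}$. For these $n$, every $x\in\Z^n$ has at most one positive coordinate or at most one negative coordinate. Hence each set $T_\kappa=\{0,\ldots,D\}^n\cap\Lambda(n,\kappa)$ is a $D$-anticode, and clearly every $D$-anticode lies in a translate of some $T_\kappa$. The size of $T_\kappa$ is the coefficient of $\zeta^\kappa$ in $(1+\zeta+\cdots+\zeta^D)^n$, which is largest exactly when $|\kappa-nD/2|\leq1/2$. By \eqref{eq-pq} and the same observation on signs, a central section is given by $-Q\leq a_i-v_i\leq P$ for all $i$. So the central sections are the translates of the sets $T_{P+(n-1)Q}$, which are precisely the largest $T_\kappa$. From now on let $n\geq4$.

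{\em Proof of the inequality.}
Take a maximum anticode in $A_{n-1}$. By Lemma \ref{lem-shift}, finitely many shifts turn it into a shifted maximum anticode. By Lemma \ref{lem-structure} the latter is a central section, and so has size $S(n,D)$.

{\em Proof of the extremal structures.}
By induction on the number of shifts, it is enough to prove the following: if $\hf$ is an anticode and $S_\sigma(\hf)$ is a central section $K=A_{n-1}\cap B(v,D)$, then $\hf$ is a central section.

Note that $\sigma K=A_{n-1}\cap B(\sigma v,D)$ is a central section too, and that the definition of $S_\sigma$ gives
\[
\hf\cup\sigma\hf=K\cup\sigma K.
\]
Label the two coordinates on which $\sigma$ acts as $i$ and $j$, in such a way that $v-\sigma v=u(e_i-e_j)$ with $u\geq0$. The vector $a=v+Pe_i-Qe_j$ lies in $K$, and hence in $\hf$ or in $\sigma\hf$. Replacing $\hf$ by $\sigma\hf$ if necessary, we may assume that $a\in\hf$.

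Suppose that there is $b\in\hf\setminus K$. Then $b\in\sigma K$. Let $I=\{l\colon b_l<v_l\}$. By \eqref{eq-pq},
\[
\sum_{l\in I}(v_l-b_l)>Q\geq\sum_{l\in I}\big((\sigma v)_l-b_l\big).
\]
Thus $v-\sigma v$ has a positive sum over $I$, which means that $i\in I$ and $j\notin I$. But then
\[
d(a,b)\geq\sum_{l\in I}(a_l-b_l)=P+\sum_{l\in I}(v_l-b_l)>P+Q=D,
\]
a contradiction. Hence $\hf\subset K$, and $\hf=K$ because the sizes agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
By Lemma \ref{lem-shift} there is a shifted $t$-intersecting family $\hf\subset\Omega(n,k)$ of size $M(n,k,t)$.

(i) Lemma \ref{lem-upper} gives $\ell(\hf)\leq k+1\leq n$. Since $c^n=(1,\ldots,1)$, it follows that $|\supp a\cap\supp b|\geq t$ for all $a,b\in\hf$.

We now use a bijection of Meagher and Purdy \cite{MP}. Put $N=n+k-1$. For each $T\subset[n]$, exactly $\binom{k-1}{k-|T|}$ members of $\Omega(n,k)$ have support $T$. The same number of $k$-subsets of $[N]$ meet $[n]$ in $T$. So there is a bijection $\psi\colon\Omega(n,k)\to\binom{[N]}{k}$ with $\psi(a)\cap[n]=\supp a$. The family $\psi(\hf)$ is $t$-intersecting, and hence $|\hf|\leq\AK(N,k,t)$.

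For the reverse inequality, observe that
\[
N\geq2k=2(D+1)+2(t-1)\geq(D+1)\left(2+\frac{t-1}{\lfloor D/2\rfloor+1}\right).
\]
By Theorem \ref{thm-ak}, $\AK(N,k,t)=|\ha_r(N,k,t)|$ for some $r\leq\lfloor D/2\rfloor$. Then $t+2r\leq k<n$, so $c^{t+2r}$ is the indicator vector of $[t+2r]$. Therefore $\psi$ maps the $t$-intersecting family $\hf_r(n,k,t)$ onto $\ha_r(N,k,t)$, and (i) follows.

(ii) This is case (b) of Lemma \ref{lem-structure}, with $\ell=t+2r$.

(iii) Theorem \ref{thm-1} gives $|\hf|\leq S(n,D)$. Let $Q=\lfloor D/2\rfloor$ and $v=c^{t+2Q}$. By hypothesis $t+2Q\geq nQ$, so every coordinate of $v$ is at least $Q$. By \eqref{eq-pq}, the central section $\Lambda(n,k)\cap B(v,D)$ is contained in $\Omega(n,k)$. It therefore equals $\hf_Q(n,k,t)$, which proves (iii).
\end{proof}

{\noindent\bf Remark.} The equality $M(n,k,t)=\max_r|\hf_r(n,k,t)|$ does not hold for all parameters. Let $n=5$, $t=2$ and $k\geq80$. Let $\hh$ consist of the $a\in\Omega(5,k)$ in which every three coordinates have sum at least $2$. For any $a$ and $b$, the vector $a\wedge b$ agrees with one of them in three coordinates, so $\hh$ is $2$-intersecting. It omits at most $40(k+1)$ multisets. A $2$-intersecting family with a member outside $\hh$ omits all $\binom{k+2}{2}>40(k+1)$ multisets supported in some three coordinates. Thus $\hh$ is the only maximum family.

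Now $\hh$ contains $(0,1,1,1,k-3)$ and $(0,0,2,2,k-4)$. If the first vector lies in $\hf_r(5,k,2)$, then $\frac45(2r+2)-3\leq r$, and so $r\leq2$. For $r\leq2$ the first two coordinates of $c^{2r+2}$ have sum greater than $r$, so the second vector is not in $\hf_r(5,k,2)$. Hence no $\hf_r(5,k,2)$ is maximum.

\end{document}
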